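\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}{Problem}
\newtheorem*{Harris}{Harris's Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\Var{\operatorname{Var}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Bootstrap percolation in high dimensions: a short proof]{A short proof of the sharp threshold for bootstrap percolation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two-neighbour bootstrap percolation, each site of a graph starts out infected with probability $p$, and the infection then spreads to any site with two infected neighbours. Balogh, Bollob\'as and Morris found the asymptotic value of the critical probability on $[n]^d$ when $d \gg \log n$, and bounded its second term on the hypercube. Their proof is long and partly computer-assisted. We give a short proof of both results which needs no computation. It also shows that
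$$p_c([2]^d,2) \; = \; \frac{16\lambda}{d^2}\left( 1 + \Theta\Big( \frac{\log d}{\sqrt d} \Big) \right) 2^{-2\sqrt d},$$
where $\lambda \approx 1.166$, and this answers one of their questions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $A$ be a set of sites of the grid $[n]^d$, which we think of as infected. In \emph{two-neighbour bootstrap percolation}, a model that goes back to Chalupa, Leath and Reich~\cite{CLR}, we repeatedly infect any site with at least two infected neighbours. Write $[A]$ for the set of sites infected in the end, and say that $A$ \emph{percolates} if $[A] = [n]^d$. When $A$ contains each site independently with probability $p$, the \emph{critical probability} is
$$p_c([n]^d,2) \; := \; \inf\big\{ p \,:\, \Pr_p(A \text{ percolates}) \ge 1/2 \big\}.$$

For fixed $d$, the order of $p_c$ was found by Aizenman and Lebowitz~\cite{AL}. Its asymptotic value is due to Holroyd~\cite{Hol} in the plane, and to Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM} in general. For the hypercube, Balogh and Bollob\'as~\cite{BB} showed that $p_c$ has order $d^{-2}2^{-2\sqrt d}$, a result which Kang, Missethan and Schmid~\cite{KMS} have extended to Hamming graphs. The constant for the hypercube was identified by Balogh, Bollob\'as and Morris~\cite{BBM}. Let $\lambda \approx 1.166$ be the least positive zero of
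$$F(y) \; := \; \sum_{j \ge 0} \frac{(-y)^j}{j!\,2^{j^2-j}}.$$
We write $\log$ for the binary logarithm and $\ln$ for the natural one. Our purpose is to give a short proof of the following two theorems from~\cite{BBM}.

\begin{thm}\label{hypercube}
For all sufficiently large $d$,
$$\frac{16\lambda}{d^2} \left( 1 + \frac{\log d}{\sqrt{d}} \right) 2^{-2\sqrt{d}} \; \le \; p_c([2]^d,2) \; \le \; \frac{16\lambda}{d^2} \left( 1 + \frac{5(\log d)^2}{\sqrt{d}} \right) 2^{-2\sqrt{d}}.$$
\end{thm}

\begin{thm}\label{grid}
If $n = n(d) \ge 2$ and $\log n = o(d)$, then, as $d \to \infty$,
$$p_c([n]^d,2) \; = \; \big( 4\lambda + o(1) \big) \left( \frac{n}{n-1} \right)^2 \frac{1}{d^2}\, 2^{-2\sqrt{d \log n}}.$$
\end{thm}

We obtain both from a single, sharper statement. Put
$$\theta := \frac{n-1}{n}, \qquad s := \sqrt{d \log n}, \qquad p_0 := \frac{4\lambda}{\theta^2 d^2}\, 4^{-s}.$$

\begin{thm}\label{main}
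There is an absolute constant $C$ with the following property. Suppose that $n = n(d) \ge 2$ and $\log n = o(d)$, and let $p = p_0 e^{x/s}$, where $|x| \le s$. Then, for large $d$,
$$1 - n^C d^{5/2} e^{-x} - o(1) \; \le \; \Pr_p(A \textup{ percolates}) \; \le \; n^C d^{-2} e^{x}.$$
\end{thm}

Take $x = 2\ln d - (C+2)\ln n$, and then $x = \frac52 \ln d + (C+2)\ln n$. The probability of percolation is at most $1/4$ in the first case, and at least $3/4 - o(1)$ in the second. Both values of $x$ are $o(s)$, so Theorem~\ref{grid} follows. For $n = 2$ we get
\begin{equation}\label{second}
1 + \frac{2\ln d - O(1)}{\sqrt d} \; \le \; \frac{p_c([2]^d,2)}{16\lambda\, d^{-2}\, 2^{-2\sqrt d}} \; \le \; 1 + \frac{\frac52\ln d + O(1)}{\sqrt d},
\end{equation}
which implies Theorem~\ref{hypercube} because $2 \ln d > 1.38 \log d$. The last problem in~\cite[Section~6]{BBM} asks which power of $\log d$ is correct in Theorem~\ref{hypercube}. By~\eqref{second}, it is the first power.

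The heart of the matter is to count the ways in which a small hypercube can be filled, and to describe this count we need some terminology. A \emph{box} is a product of intervals $\prod_i \{u_i,\ldots,u_i+k_i\}$, and its \emph{dimension} is $\sum_i k_i$. It is a \emph{hypercube} if every $k_i \le 1$. The \emph{hull} $\<W\>$ of a non-empty set $W$ is the smallest box containing it, and $\dim W := \dim \<W\>$.

\begin{defn}
\emph{Clusters} are defined recursively. A single site is a cluster. If $U$ and $V$ are disjoint clusters with
$$\dist\big( \<U\>,\<V\> \big) \le 2 \qquad \text{and} \qquad \dim V \le \dim U < \dim (U \cup V),$$
then $U \cup V$ is a cluster, and $(U,V)$ is a \emph{splitting} of it, of \emph{type} $(\dim U,\dim V)$. The \emph{weight} of a cluster $W$ is $p^{|W|} = \Pr_p(W \subset A)$.
\end{defn}

Let $w_k$ be the total weight of the clusters with hull $[2]^k$, and set
$$z_k \; := \; p\,(p/\lambda)^{k/2}\, 2^{k^2/4}.$$

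\begin{thm}\label{key}
There is a constant $\delta > 0$ such that $w_k = O(k!\,z_k)$ whenever $2^k p \le \delta$.
\end{thm}

The corresponding estimate takes up most of~\cite{BBM}. There the error terms are fed into an alternating recurrence, and must therefore be numerically small. This requires a stability lemma for the recurrence, a separate analysis of odd dimensions, and a computer check up to dimension about $50$. We use the alternating recurrence only for the simplest kind of growth, by single sites at distance two, where it is exact. We then decompose a general cluster at the last step that is not of this kind. The result is a recursive inequality with positive terms, and to solve it we need only know that a certain series converges. We do not recover the explicit constants of~\cite[Theorem~3]{BBM}, which play no part in Theorems~\ref{hypercube} and~\ref{grid}. For the upper bound on $p_c$ we count the sites from which a droplet grows, instead of the droplets themselves. This makes the variance easy to bound, and no sprinkling is needed.

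Several ingredients are borrowed. Clusters record the merging process of~\cite{AL,BB,Hol}. The towers of Section~\ref{towersec} are rooted versions of the sequentially spanning sets of~\cite{BBM}, and the inclusion--exclusion we apply to them comes from that paper, as does the reduction from boxes to hypercubes. Counting pairs of merging subcubes gives Theorem~\ref{key} up to a factor exponential in $k$, as was shown in~\cite{BB} (see also~\cite{KMS}). Comparison with growth from a single site is familiar in two dimensions~\cite{GH,HT}. Everything we need is proved below, apart from Harris's Lemma.

Section~\ref{tools} collects some elementary facts, and Section~\ref{cubesec} proves Theorem~\ref{key}. The two halves of Theorem~\ref{main} are proved in Sections~\ref{uppersec} and~\ref{lowersec}, and Section~\ref{probsec} contains two questions.

\section{Tools and notation}\label{tools}

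All implicit constants are absolute. Since $n \ge 2$, a constant factor may be absorbed into $n^{O(1)}$. We identify $[2]^k$ with $\{0,1\}^k$, and we shall use the following correlation inequality~\cite{Har}.

\begin{Harris}
Let $A$ be a random subset of a finite set, with elements chosen independently. If $Z$ is an increasing function of $A$, and $E$ is a decreasing event of positive probability, then $\Ex[Z \mid E] \le \Ex Z$.
\end{Harris}

The next facts are standard.

\begin{obs}\label{basic}
Let $S$ and $T$ be boxes, and let $y$ be a site.
\begin{itemize}
\item[$(a)$] $\dim(S \cup T) \le \dim S + \dim T + \dist(S,T)$, with equality if $|T| = 1$.
\item[$(b)$] If $W$ is a union of boxes at pairwise distance at least $3$, then $[W] = W$.
\item[$(c)$] If $\dist(y,S) \le 2$, then $\<S \cup \{y\}\> \subset [S \cup \{y\}]$.
\end{itemize}
\end{obs}

\begin{proof}
Part $(a)$ holds coordinate by coordinate. For $(b)$, a site outside $W$ is adjacent to at most one of the boxes, and has at most one neighbour in it. For $(c)$, if $y$ is adjacent to $S$, then the infection spreads from $y$ along the adjoining face of $S$. If $\dist(y,S) = 2$, then a site between $y$ and $S$ becomes infected, and we apply the previous case twice.
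\end{proof}

In particular, if a cluster of dimension $k$ has a splitting of type $(a,b)$, then
\begin{equation}\label{types}
0 \le b \le a < k \le a + b + 2.
\end{equation}

Finally we fix the critical scale for Sections~\ref{uppersec} and~\ref{lowersec}. Given $n$, $d$, $x$ and $p$ as in Theorem~\ref{main}, define the integer $\ell$ and the number $\Lambda$ by
\begin{equation}\label{elldef}
\frac{1}{16} < d^2 4^\ell p \le \frac14 \qquad \text{and} \qquad \Lambda := n^d (\theta d)^{2\ell} z_{2\ell}.
\end{equation}
We shall see that $\Lambda$ is roughly the expected number of critical droplets.

\begin{obs}\label{Lambda}
We have $\ell = s + O(1)$ and $\Lambda = \Theta\big( d^{-2} e^x \big)$. In particular, $\log d \ll \ell \ll d$ and $e^{\ell^2/d} = n^{O(1)}$.
\end{obs}

\begin{proof}
The first claim holds because $d^2 p = \Theta(4^{-s})$. Since $n^d = 2^{s^2}$ and $\theta^2d^2p/\lambda = 4^{1-s}e^{x/s}$, we have $\Lambda = 4^\ell p \cdot 2^{(\ell - s)^2} e^{x\ell/s}$, and $x\ell/s = x + O(1)$.
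\end{proof}

\section{Clusters in $[2]^k$}\label{cubesec}

We first count growth by single sites, then bound the weight of one arbitrary merge, and finally combine the two to prove Theorem~\ref{key}.

\subsection{Counting towers}\label{towersec}

\begin{defn}
A \emph{tower} of height $m$ is a set $B$ of $m+1$ sites, with a distinguished \emph{root} $v_0$, which can be ordered as $v_0,\ldots,v_m$ so that $\<v_0,\ldots,v_j\>$ is a hypercube of dimension $2j$ for every $j$.
\end{defn}

By Observation~\ref{basic}, each $v_j$ is at distance two from the hull of its predecessors, and $\<B\> \subset [B]$. Let $t_m$ be the number of towers of height $m$ in $[2]^{2m}$ with a given root. A hypercube of dimension $2m$ is then the hull of $4^m t_m$ towers.

The recurrence in the next proof is a weighted form of the one found by Robinson~\cite{Rob} and Stanley~\cite{Sta} for acyclic digraphs, and we solve it in the usual way.

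\begin{lemma}\label{towers}
We have $1 < \lambda < 3/2$, and $\,4^m t_m = \Theta\big( (2m)!\, \lambda^{-m}\, 2^{m^2} \big)$.
\end{lemma}

\begin{proof}
Regard sites as subsets of $[2m]$, with the root as the empty set. Then $t_m$ counts the families of $m$ sets that can be ordered so that each set brings exactly two new elements. Call a member \emph{terminal} if two of its elements lie in no other member. For $m \ge 1$ a terminal member exists, namely the last.

In any valid order, the new elements of a terminal member are exactly its private ones, so deleting it does not change what the others bring. Hence a family with $j$ marked terminal members is the same thing as a choice of $j$ disjoint pairs in $[2m]$, a valid family on the other $2m-2j$ elements, and a subset of those elements to accompany each pair. By inclusion--exclusion,
$$\sum_{j=0}^m (-1)^j\, \frac{(2m)!}{2^j j!\,(2m-2j)!}\; 4^{j(m-j)}\, t_{m-j} \; = \; 0 \qquad (m \ge 1).$$
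On writing $4^m t_m = (2m)!\,2^{m^2} c_m$, this becomes $\sum_j (-1)^j c_{m-j} / (j!\,2^{j^2-j}) = 0$. As $c_0 = 1$, we obtain $\sum_m c_m y^m = 1/F(y)$.

Now $F'(y) = -F(y/4)$, so $|F'(y) + 1| \le e^{1/2} - 1 < 1$ on the complex disc $|y| \le 2$. Integrating along segments, we see that $F$ has at most one zero in this disc, and that it is simple. Since $F(1) > 0 > F(3/2)$, the zero exists, equals $\lambda$, and lies in $(1,3/2)$. Thus $F(y) = (1 - y/\lambda)G(y)$, where $1/G(y) = \sum_i g_i y^i$ is analytic on the disc. Therefore $\lambda^m c_m = \sum_{i \le m} g_i \lambda^i \to 1/G(\lambda) \ne 0$. Every $c_m$ is positive, so $\lambda^m c_m = \Theta(1)$.
\end{proof}

\subsection{The weight of a merge}

Set $f_k := w_k/(k!\,z_k)$, so that $f_0 = 1$, and we wish to show that $f_k = O(1)$. Let $w_k(a,b)$ be the total weight of the clusters with hull $[2]^k$ that have a splitting of type $(a,b)$. Put
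$$\gamma_a := (a+1)2^{-a/4} \qquad \text{and} \qquad \Gamma(K) := \sum_{a \ge b \ge 1} (K\gamma_a)^b.$$
This sum is finite for every $K > 0$, since for large $a$ the sum over $b$ is at most $2K\gamma_a$. For each $k$, at most two pairs satisfying~\eqref{types} have $b = 0$, and so
\begin{equation}\label{gammasum}
\sum_{(a,b) \text{ satisfying } \eqref{types}} \gamma_a^{\,b} \; \le \; 2 + \Gamma(1).
\end{equation}

\begin{lemma}\label{merge}
Let $a$, $b$ and $k$ satisfy~\eqref{types}, and put $r = a+b+2-k$. Then
\begin{itemize}
\item[$(a)$] $w_k(a,b) \le k!\, 2^k (a+1)^b z_a z_b f_a f_b$, \smallskip
\item[$(b)$] $2^k (a+1)^b z_a z_b \le 3\,\gamma_a^{\,b}\, (2^k p)^{r/2} z_k$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ We count the pairs of subcubes $S$, $T$ of dimensions $a$, $b$ with $\<S \cup T\> = [2]^k$. Suppose that $c$ coordinates vary on both. Then $a-c$ vary only on $S$, $b-c$ vary only on $T$, and on the remaining $k-a-b+c$ the two subcubes take opposite values. So the number of pairs is at most
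$$\sum_c \frac{k!\; 2^{k-c}}{c!\,(a-c)!\,(b-c)!} \; \le \; \frac{k!\,2^k}{a!\,b!} \sum_c \binom{b}{c} a^c \; = \; \frac{k!\,2^k}{a!\,b!}\,(a+1)^b.$$
The two parts of a splitting are disjoint, so their weights multiply, and each pair $(S,T)$ contributes at most $w_a w_b$.

$(b)$ By definition,
$$2^k z_a z_b / z_k \; = \; \lambda\, (p/\lambda)^{r/2}\, 2^{(4k + a^2 + b^2 - k^2)/4},$$
and $4k + a^2 + b^2 - k^2 = 4 - 2ab + 2kr + r(r-4)$. Since $0 \le r \le b+1$, we have $r(r-4) \le b^2 \le ab$. The ratio is therefore at most $2\lambda \cdot 2^{-ab/4} (2^kp)^{r/2}$, and $2\lambda < 3$.
\end{proof}

\subsection{Proof of Theorem~\ref{key}}

Call a splitting of a $j$-dimensional cluster \emph{regular} if it has type $(j-2,0)$, so that it adds a single site at distance two. A \emph{seed} is a cluster with no regular splitting. Let $j!\,z_j h_j$ be the total weight of the seeds with hull $[2]^j$, and note that $h_0 = 1$.

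\begin{proof}[Proof of Theorem~\ref{key}]
Fix $K \ge 2$ with $K^2 \ge 3(2 + \Gamma(1))$, let $\delta = K^{-2}$, and suppose that $2^k p \le \delta$. By Lemma~\ref{merge},
\begin{equation}\label{step}
\frac{w_j(a,b)}{j!\,z_j} \; \le \; 3\,\gamma_a^{\,b}\,(2^jp)^{r/2} f_a f_b, \qquad \text{where } r = a+b+2-j.
\end{equation}
We begin with a crude bound, which will be applied only to the smaller part of a splitting.

\medskip
\noindent\underline{Claim 1}: $f_j \le K^j$ for every $j \le k$.
\smallskip

This is true for $j = 0$. For $j \ge 1$, induction gives $(2^jp)^{r/2} f_a f_b \le K^{-r}K^{a+b} = K^{j-2}$. Now sum~\eqref{step} over $(a,b)$, and use~\eqref{gammasum} and the choice of $K$.

\medskip
Next we show that a run of regular steps, however long, costs only a constant factor.

\medskip
\noindent\underline{Claim 2}: There is an absolute constant $C_0$ such that $f_i \le C_0 \sum_{j \le i} h_j$ for every $i$.
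\smallskip

Take a cluster with hull $[2]^i$, and undo regular splittings for as long as possible. We are left with a seed, whose hull $S$ has dimension $j = i - 2m$ for some $m \ge 0$, and we have removed $m$ sites. There are $\binom{i}{2m}4^m$ choices for $S$. If we delete the $j$ coordinates that vary on $S$, then $S$ becomes a single site, which is the root of a tower formed together with the images of the removed sites. Hence, given $S$, there are at most $t_m 2^{jm}$ choices for the set of removed sites. By Lemma~\ref{towers}, the clusters with a given value of $m$ have total weight at most
$$\binom{i}{2m} 4^m t_m\, 2^{jm} p^m \cdot j!\,z_j h_j \; \le \; C_0\, i!\, (p/\lambda)^m\, 2^{m^2 + jm} z_j h_j \; = \; C_0\, i!\, z_i h_j.$$
Summing over $m$ proves the claim.

\medskip
It remains to bound the weight of the seeds. A seed of dimension $j \ge 1$ has a splitting of some type $(a,b)$ in which either $b = 0$ and $j = a+1$, or $b \ge 1$. Apply~\eqref{step}, with $f_b \le K^b$, and sum over $1 \le j \le i$, where $i \le k$. For fixed $(a,b)$, different values of $j$ give different values of $r$, and $(2^jp)^{r/2} \le 2^{-r}$. Thus
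$$\sum_{j=1}^i h_j \; \le \; \sum_{a < i} \eps_a f_a, \qquad \text{where} \quad \eps_a := 3\,(2^{a+1}p)^{1/2} + 6\sum_{b=1}^a (K\gamma_a)^b.$$
Put $\sigma_i = 1 + \sum_{a < i} \eps_a f_a$. By Claim~2 we have $f_i \le C_0\sigma_i$, and so $\sigma_{i+1} \le (1 + C_0\eps_i)\sigma_i$. Since $\sigma_0 = 1$ and $\sum_{a<k} \eps_a \le 6 + 6\Gamma(K)$, we conclude that
$$f_k \; \le \; C_0 \prod_{a < k} (1 + C_0\eps_a) \; = \; O(1),$$
as required.
\end{proof}

\section{An upper bound for the critical probability}\label{uppersec}

Here we prove the first inequality of Theorem~\ref{main}; from Section~\ref{cubesec} we need only Lemma~\ref{towers}. Let $\ell$ and $\Lambda$ be as in~\eqref{elldef}, let $d$ be large, and set $M := \ell + \lceil 2\log d \rceil$. Let $E_v$ be the event that $A$ contains a tower of height $M$ with root $v$, and let $X = X(A)$ be the number of sites $v$ for which $E_v$ holds.

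\begin{lemma}\label{mean}
$\Ex X \ge n^{-O(1)}\Lambda$.
\end{lemma}

\begin{proof}
Fix an order on the sites, and grow a tower greedily from $v \in A$ as follows. Start with $R_0 = \{v\}$. Given $R_j$, call a site $y$ \emph{eligible} if $\<R_j \cup \{y\}\>$ is a hypercube of dimension $2j+2$. If some eligible site is in $A$, choose the first, and let $R_{j+1}$ be this hypercube. Otherwise stop. If $R_M$ is reached, then $E_v$ holds.

Let $B$ be a tower of height $\ell$ with root $v$. Say that $B$ is \emph{isolated} if the sites of $A$ within distance two of $\<B\>$ are exactly those of $B$. By~\eqref{elldef}, this has probability at least $p^{\ell+1}(1-p)^{5d^24^\ell} = \Omega(p^{\ell+1})$.

We claim that if $B$ is isolated, then the procedure reaches $R_\ell = \<B\>$. Suppose that it has made $j < \ell$ steps, choosing only sites of $B$. Add the other $\ell - j$ sites of $B$ to $R_j$, in their order in the tower. Each raises the dimension by at most two, and together they raise it by $2\ell - 2j$, so the first of them is eligible. Hence the procedure continues, and by isolation its next choice is again in $B$. This proves the claim. In particular $B = A \cap R_\ell$, so at most one tower of height $\ell$ with root $v$ is isolated.

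Now condition on $R_0,\ldots,R_j$, where $\ell \le j < M$. This involves only sites within distance two of $R_{j-1}$. Start from a site of $R_j \setminus R_{j-1}$, and take one step in each of two coordinates that are constant on $R_j$. In this way we find at least $\frac34 4^j \binom{d-2j}{2} \ge d^2 4^j/3$ eligible sites, all at distance at least three from $R_{j-1}$. So the procedure stops at $R_j$ with conditional probability at most $\exp(-d^24^jp/3) \le \exp(-4^{j-\ell}/48)$. Having reached $R_\ell$, it therefore reaches $R_M$ with probability at least $\prod_{i \ge 0} \big( 1 - e^{-4^i/48} \big) > 0$.

The grid contains $\binom{d}{2\ell} n^d \theta^{2\ell}$ hypercubes of dimension $2\ell$. Summing over $v$ and $B$, and using Lemma~\ref{towers} and Observation~\ref{Lambda}, we get
$$\Ex X \; = \; \Omega\left( \binom{d}{2\ell} n^d \theta^{2\ell}\, 4^\ell t_\ell\, p^{\ell+1} \right) \; = \; \Omega\Big( (1 - 2\ell/d)^{2\ell}\, \Lambda \Big) \; \ge \; n^{-O(1)}\Lambda,$$
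as claimed.
\end{proof}

To bound the variance we condition on the first witness for $E_v$, a standard device (compare~\cite{BS}).

\begin{lemma}\label{variance}
$\Var X \le (2M+2)\,\Ex X$.
\end{lemma}

\begin{proof}
For a site $w$, let $Y_w(A)$ be the number of towers $T$, of height between $1$ and $M$, with $w \in T \subset A \cup \{w\}$. There are at most $\binom{d}{2q}4^q$ hypercubes of dimension $2q$ containing $w$. Hence, by Lemma~\ref{towers},
$$\Ex Y_w \; \le \; \sum_{q=1}^M \binom{d}{2q} 4^q \cdot 4^q t_q\, p^q \; = \; O(1) \sum_{q=1}^M \big( 4d^2 2^q p \big)^q \; = \; o(1),$$
because $4d^2 2^M p \le 2^{M - 2\ell} = o(1)$.

Let $B$ be any tower of height $M$. A tower whose root is outside $B$ either avoids $B$, or can be cut off at its first site in $B$. Therefore
\begin{equation}\label{cut}
X(A) \; \le \; (M+1) + X(A \setminus B) + \sum_{w \in B} Y_w(A \setminus B).
\end{equation}
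Fix $v$, list the towers of height $M$ with root $v$, and let $E_{v,B}$ be the event that $B$ is the first of them to lie in $A$. These events partition $E_v$. Each is the intersection of $\{B \subset A\}$ with a decreasing event that depends only on $A \setminus B$. The right-hand side of~\eqref{cut} is an increasing function of $A \setminus B$, so Harris's Lemma gives $\Ex[X \mid E_{v,B}] \le \Ex X + 2M + 2$. Multiplying by $\Pr_p(E_{v,B})$ and summing over $v$ and $B$, we obtain $\Ex X^2 \le (\Ex X + 2M + 2)\,\Ex X$.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem~\ref{main}]
By Chebyshev's inequality, the two lemmas above, and Observation~\ref{Lambda},
$$\Pr_p(X = 0) \; \le \; \frac{2M+2}{\Ex X} \; \le \; n^{O(1)} d^{5/2} e^{-x}.$$
There are at most $n^{2d}$ boxes, and $4^Mp \ge d^2/16$. So with probability at least $1 - n^{2d}e^{-d^2/32} = 1 - o(1)$, every box with at least $2^{2M-1}$ sites meets $A$.

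Suppose that this happens, and that $X > 0$. Then $[A]$ contains a hypercube of dimension $2M$. Extend it to a maximal box $Q \subset [A]$. If $Q \ne [n]^d$, then some face of $Q$ can be translated one step outwards within the grid. The translate is a box with at least $2^{2M-1}$ sites, so it meets $A$. By Observation~\ref{basic}$(c)$, this contradicts the maximality of $Q$. Hence $A$ percolates.
\end{proof}

\section{A lower bound for the critical probability}\label{lowersec}

The second inequality of Theorem~\ref{main} follows from Theorem~\ref{key} by a union bound. The two lemmas that we need are versions of lemmas in~\cite[Section~5]{BBM}.

\begin{lemma}\label{cross}
Let $1 \le L \le d$. If $A$ percolates, then it contains a cluster of dimension at least $L$ that has a splitting of type $(a,b)$ with $a < L$.
\end{lemma}

\begin{proof}
We maintain a family of disjoint clusters in $A$ whose hulls cover $A$, starting with the single sites. Suppose that two members $U$ and $V$, with $\dim V \le \dim U$, have hulls within distance two. If $\<V\> \subset \<U\>$, discard $V$; otherwise replace both by the cluster $U \cup V$. When no such pair remains, the hulls cover $[A] = [n]^d$, by Observation~\ref{basic}$(b)$. As the grid is connected, there is then just one hull, and its dimension is at least $d$. Take the first cluster of dimension at least $L$ to be formed.
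\end{proof}

\begin{lemma}\label{embed}
Let $Q$ be a box of dimension $k$. The clusters with hull $Q$ that have a splitting of type $(a,b)$ have total weight at most $w_k(a,b)$.
\end{lemma}

\begin{proof}
Let $Q = \prod_i \{u_i,\ldots,u_i+k_i\}$, and define $\phi \colon Q \to \{0,1\}^k$ by writing each $y_i - u_i$ in unary. That is, $\phi(y)$ has a coordinate for each $i$ and each $1 \le j \le k_i$, which is $1$ exactly when $y_i \ge u_i + j$. This injection preserves distances and the dimensions of sets, and $\phi(\<W\>) \subset \<\phi(W)\>$ for every $W$. By induction, it takes clusters to clusters, and splittings to splittings of the same type.
\end{proof}

\begin{proof}[Proof of the second inequality in Theorem~\ref{main}]
Let $L = 2\ell$, so that $4d^22^Lp \le 1$ by~\eqref{elldef}. An interval with $j+1$ sites has at most $n\theta^j$ positions in $[n]$. So for $k \le 2L$, the number of boxes of dimension $k$ is at most
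$$\binom{d+k-1}{k} n^d \theta^k \; \le \; n^d\, \frac{(\theta d)^k}{k!}\, e^{k^2/d} \; = \; n^{d+O(1)}\, \frac{(\theta d)^k}{k!}.$$

In the sums below, $(a,b)$ runs over the pairs with $0 \le b \le a < L \le a+b+2$, and $r = a+b+2-L$. For these pairs $f_a$ and $f_b$ are $O(1)$, by Theorem~\ref{key}. Lemmas~\ref{cross}, \ref{embed} and~\ref{merge}$(a)$ now give
\begin{align*}
\Pr_p(A \text{ percolates}) \; & \le \; n^{d+O(1)} \sum_{(a,b)} \sum_{k=L}^{L+r} (2\theta d)^k (a+1)^b z_a z_b \\
& \le \; n^{d+O(1)} (\theta d)^L \sum_{(a,b)} (2d)^r\, 2^L (a+1)^b z_a z_b.
\end{align*}
By Lemma~\ref{merge}$(b)$ and~\eqref{gammasum}, both applied with $k = L$, the last sum is at most
$$3 z_L \sum_{(a,b)} \gamma_a^{\,b}\, \big( 4d^2 2^L p \big)^{r/2} \; = \; O(z_L).$$
So the probability of percolation is at most $n^{O(1)}\Lambda$, which is $n^{O(1)} d^{-2}e^x$ by Observation~\ref{Lambda}.
\end{proof}

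\section{Open problems}\label{probsec}

The gap between the constants $2$ and $5/2$ in~\eqref{second} comes from the factor $2M+2$ in Lemma~\ref{variance}, whose proof allows every site of a tower to be a root. We expect that only boundedly many sites of a typical tower are roots, and hence that the lower bound is the truth.

\begin{prob}
Is it true that
$$p_c([2]^d,2) \; = \; \frac{16\lambda}{d^2}\left( 1 + \frac{2\ln d + O(1)}{\sqrt d} \right) 2^{-2\sqrt d}\,?$$
\end{prob}

The assumption $\log n = o(d)$ ensures that a critical droplet uses only a small fraction of the coordinates. Our argument therefore does not reach the following problem from~\cite{BBM}.

\begin{prob}
Find the asymptotic value of $p_c([n]^d,2)$ when $d \to \infty$ and $d = O(\log n)$.
\end{prob}

\end{document}
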